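\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6.5in, 9.2in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal C_A}
\newcommand{\CTL}{\mathcal C_{\TL}}
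\newcommand{\CBr}{\mathcal C_{\Br}}
\newcommand{\CP}{\mathcal C_P}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Hm}{H_{\mathfrak m}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}

\title{Representation stability for diagram algebras without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finitely generated modules over Patzt's stability categories of the Temperley--Lieb, Brauer, and partition algebras are representation stable over every field and for every parameter. Our stable ranges improve the known ones already for the semisimple Brauer and partition algebras, and we show in many cases that they are optimal.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the symmetric group representations that make up a finitely generated $\FI$-module eventually decompose in a uniform way \cite{CF,CEF}. Patzt \cite{Pa,PaC} found an analogue for the Temperley--Lieb algebras $\TL_n$, the Brauer algebras $\Br_n$, and the partition algebras $P_n$. To each of these sequences $(A_n)$ he attached a linear category $\CA$, and he showed that finitely presented $\CA$-modules over $\C$ are representation stable when the algebras are semisimple. We remove the hypotheses on the field and on the parameter, and we sharpen the stable ranges.

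Fix a field $\kk$ and $\delta\in\kk$. A basis of $P_n$ is formed by the diagrams, that is, the set partitions, on $n$ left and $n$ right dots. Diagrams are multiplied by concatenation, and each component confined to the middle is replaced by a factor $\delta$. The perfect matchings span $\Br_n$, and the planar ones span $\TL_n$.

A $\CA$-module $V$ consists of $A_n$-modules $V_n$ and suitable maps $\phi\colon V_n\to V_{n+1}$. We call it \emph{representation stable from $N$ on} if, for $n\ge N$, the map $\phi$ is injective, its image generates $V_{n+1}$, and the class of $V_n$ in the Grothendieck group is a fixed integer combination of cell modules (Definition~\ref{def:stable}). For semisimple algebras over $\C$ this is Patzt's notion, as corrected in \cite{PaC}.

In the next three theorems, $\kk$ and $\delta$ are arbitrary. We write $g$ and $r$ for bounds on the degrees of the generators and of the relations. A finite $r$ always exists, by \cite{MT} and Theorem~\ref{thm:noeth}.

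\begin{thmA}\label{A}
A finitely generated $\CTL$-module $V$ is representation stable from $g+\max(g,r)$ on. In this range, $V_n$ has a filtration by cell modules whose multiplicities do not depend on $n$.
\end{thmA}

\begin{thmA}\label{B}
A finitely generated $\CBr$-module is representation stable
\begin{enumerate}
\item from $g+\max(g,r)$ on, if $\delta$ is not in the image of $\Z\to\kk$;
\item from $2g+\max(g,r)$ on, if $\kk$ has characteristic zero;
\item from $2g+\max(2g,r)$ on, in all cases.
\end{enumerate}
\end{thmA}

\begin{thmA}\label{C}
A finitely generated $\CP$-module is representation stable from $2g+\max(g,r)$ on.
\end{thmA}

In characteristic zero we can pass from cell modules to simple modules.

\begin{thmA}\label{D}
Let $\kk$ have characteristic zero, let $\delta$ be arbitrary, and let $V$ be a finitely generated $\CBr$- or $\CP$-module. Then the composition multiplicities of $V_n$, labelled as in Section~\ref{sec:rep}, are independent of $n$ for large $n$.
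\end{thmA}

This fails in every positive characteristic, and it fails for the Temperley--Lieb algebras at roots of unity (Remark~\ref{rem:fail}). Our last result concerns the ranges.

\begin{thmA}\label{E}
Let $r\ge g\ge1$. The following ranges cannot be lowered: those of Theorems~\ref{A} and~\ref{B}(a) for all $(g,r)$, that of Theorem~\ref{B}(b) for $r>g$, that of Theorem~\ref{B}(c) for $r\ge2g$, and that of Theorem~\ref{C} for $r=g$ and for $r>2g$.
\end{thmA}

The fields and parameters of the extremal examples are given in Section~\ref{sec:sharp}. We do not know the optimal ranges for the remaining pairs $(g,r)$. In particular, we do not know whether Theorem~\ref{B}(b) holds in positive characteristic.

Patzt's ranges in the semisimple case are $g+\max(g,r)$ for $\TL$, $2g+\max(g,r)$ for $\Br$, and $3g+\max(2g,2r)$ for $P$ \cite{Pa,PaC}. Gan--Ta \cite{GT} proved that his categories are locally noetherian in that case. Muljat--Ta \cite{MT} proved this for $\CBr$ and $\CP$ with any parameter and asked about $\CTL$; Theorem~\ref{thm:noeth} answers their question. Sitaraman \cite{Si} studies stability for $\TL_n$ at $\delta=1$ using a different category. The idea of formulating stability in the Grothendieck group is due to Harman \cite{Ha}, who treated $\FI$-modules, and Bahran \cite{Ba} obtained ranges for it from local cohomology.

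Our main tool is a filtration of $V_n$ modelled on the cellular structure of the algebras \cite{GL,Xi,KX}. Its layers are hard to describe when the cell forms degenerate. For $\TL$ and $P$, we show that the degeneracy disappears once one may apply $\phi$ before pairing. For Brauer algebras with integral parameter we use a Koszul complex instead. From the theory of $\FI$-modules we use results of Church--Ellenberg \cite{CE}, Church--Miller--Nagpal--Reinhold \cite{CMNR}, Nagpal \cite{Na}, and Sam--Snowden \cite{SS}.

\section{Stability categories}\label{sec:cat}

The letter $A$ stands for $\TL$, $\Br$, or $P$. Put $\kappa=2$ in the first two cases and $\kappa=1$ in the third. Let $\Sigma_s$ be the group of invertible diagrams in $A_s$. It is trivial for $\TL$ and is the symmetric group $\Sy_s$ otherwise.

Let $\D(m,s)$ be the span of the diagrams of type $A$ with $m$ right and $s$ left dots, regarded as morphisms $m\to s$. We write $f\otimes1_e$ for $f$ with $e$ straight strands appended. A block is \emph{propagating} if it meets both sides, and the \emph{rank} of a diagram is the number of such blocks. A diagram of rank $t$ factors through $t$. In a matching, a block with both dots on one side is an \emph{arc}.

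Call the last $d$ right dots of a diagram in $\D(m+d,s)$ \emph{extra}. Let $\D^d(m,s)$ be the quotient of $\D(m+d,s)$ by the action of $\Sigma_d$ on the extra dots, and by all diagrams with a block that contains two extra dots or consists of one extra dot. Set $\D^d=0$ for $d<0$. We erase the extra dots, mark the blocks that contained them, and call the resulting basis elements \emph{marked diagrams}. The rule $(f,h)\mapsto f(h\otimes1_e)$ induces an associative composition
\[\D^e(s,t)\otimes\D^d(m,s)\longrightarrow\D^{d+e}(m,t).\]
It is concatenation, except that the result is zero if a component carries two marks or a marked component is confined to the middle. Let $\phi\in\D^1(s,s+1)$ be the class of the identity of $s+1$; it appends a marked left singleton. For $f\in\D(m+d,s)$,
\begin{equation}\label{eq:factor}
\text{the class of $f$ in $\D^d(m,s)$ is $f\phi^d$,}\qquad\text{and}\qquad \phi f=(f\otimes1_1)\phi.
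\end{equation}

\begin{Def}
The linear category $\E_A$ has objects $(s,i)\in\mathbb N\times\Z$ and morphisms
\[\Hom((s,i),(t,j))=\D^{(t+\kappa j)-(s+\kappa i)}(s,t).\]
We call $i$ the \emph{level}, and we write $W_i(s)$ for the value of an $\E_A$-module $W$ at $(s,i)$.
\end{Def}

By the description of bases in \cite[Section 2]{Pa}, we have $\D^{n-m}(m,n)=A_n\otimes_{A_{n-m}}\kk$, where $\kk$ is the trivial module. So Patzt's category $\CA$ is the full subcategory of $\E_A$ on the objects of level $0$. Let $M(m)=\Hom_{\CA}(m,-)$. We say that $V$ is \emph{presented in degrees $(g,r)$} if there is an exact sequence $F'\to F\to V\to0$, where $F$ and $F'$ are finite sums of modules $M(m)$ with $m\le g$ and $m\le r$, respectively. Replacing $r$ by $\max(g,r)$, \emph{we always assume $r\ge g$}.

Let $\tV$ be the left Kan extension of $V$ to $\E_A$. The functor $V\mapsto\tV$ preserves colimits, and
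\[\tV_0=V,\qquad \tM(m)_i(s)=\D^{s+\kappa i-m}(m,s).\]
The groups $\Sigma_s$ and the maps $\phi$ make each level of an $\E_A$-module into an $\FI$-module if $A$ is $\Br$ or $P$, and into a graded $\kk[\phi]$-module if $A=\TL$.

\begin{Def}
For $i\ge0$, let $G_iV(s)$ be the quotient of $\tV_i(s)$ by the images of all unmarked diagrams $t\to s$ with $t<s$.
\end{Def}

By \eqref{eq:factor}, $G_iV$ is again an $\FI$-module or a $\kk[\phi]$-module. The functor $G_i$ preserves colimits. Call a marked diagram a \emph{core} if the block of each left dot contains a right dot and no other left dot. Put
\[b_i(m)=m-i\quad\text{for $\TL$ and $\Br$},\qquad b_i(m)=\min(m,2m-i)\quad\text{for $P$}.\]

\begin{lem}\label{lem:core}
The module $G_iM(m)$ is free on the $\Sigma_a$-orbits of cores $(m,0)\to(a,i)$, and these satisfy $a\le b_i(m)$. Hence, if $V$ is presented in degrees $(g,r)$, then $G_iV$ has generators in degrees $\le b_i(g)$ and relations in degrees $\le b_i(r)$.
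\end{lem}

\begin{proof}
Passing to $G_i$ kills exactly the marked diagrams with two left dots in one block or with an unmarked left singleton. Each remaining diagram arises from a unique core by inserting marked left singletons. For $\TL$, planarity forces these to be the last left dots. As $\Sigma_a$ acts freely on cores, this proves freeness.

A core has $u=a+\kappa i-m$ marks. For $\TL$ and $\Br$, if it has $p$ arcs, then $m=a+u+2p$, so $a=m-i-p$. For $P$, every block contains a right dot, so $a\le m$ and $u\le m$. The last assertion follows from right exactness.
\end{proof}

Let $U(s,n)$ be the quotient of $\D(s,n)$ by the diagrams of rank less than $s$. It is an $A_n$--$\kk\Sigma_s$-bimodule and is free over $\kk\Sigma_s$. We choose one diagram in each $\Sigma_s$-orbit and call these \emph{half diagrams}. For a half diagram $u$ and $f\in\D(n+e,s+e)$, let
\[\langle f,u\rangle\in U(s+e,s+e)=\kk\Sigma_{s+e}\]
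be the class of $f(u\otimes1_e)$. For $e=0$ this is the usual cellular pairing, which may be degenerate. The next lemma shows what is gained by allowing $e>0$.

\begin{lem}\label{lem:tri}
Let $A$ be $\TL$ or $P$. To each half diagram $u\in U(s,n)$ one can assign an integer $\hgt(u)$ and a diagram $f_u\in\D(n+e,s+e)$, for some $e$, such that $\langle f_u,u\rangle=1$, and $\langle f_u,u'\rangle=0$ for all half diagrams $u'\ne u$ with $\hgt(u')\le\hgt(u)$.
\end{lem}

\begin{proof}
Let $A=\TL$ and $n=s+2i$. A half diagram $u$ is determined by the set $T(u)$ of larger endpoints of its $i$ arcs. Put $\hgt(u)=\sum T(u)$. For any $i$-element subset $T\subset[n]=\{1,\dots,n\}$, there is a unique diagram $f_T\in\D(n+i,n-i)$ of rank $n-i$ whose arcs have smaller endpoints $T$. To construct it, go through $T$ in decreasing order and join each element to the first unused larger dot. Put $f_u=f_{T(u)}$.

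Consider the middle dots in $f_u(u\otimes1_i)$. At a dot of $T(u)$, the arc of $u$ leads to a smaller dot and the arc of $f_u$ to a larger one. At any other dot, these directions are reversed for those arcs that are present. So each component passes through its middle dots monotonically. Its smallest middle dot lies on no arc of $f_u$, and its largest on no arc of $u$. Thus all components propagate, and $\langle f_u,u\rangle=1$.

Now suppose $\langle f_T,u'\rangle\ne0$. Each component is then a propagating strand or a loop. Orient the strands from right to left and the loops arbitrarily. Let $R$ be the set of middle dots that are crossed from left to right. It consists of one endpoint of each arc of $f_T$, and also of one endpoint of each arc of $u'$. Therefore
\[\textstyle\sum T\le\sum R\le\sum T(u'),\]
with equality throughout only if $T=R=T(u')$.

Let $A=P$, and let $\hgt(u)=s+e$ be the number of blocks of $u$. Partition the first $n$ right dots of $f_u$ in the same way as the left dots of $u$. Join the block that meets the right dot $j$ of $u$ to the left dot $j$ of $f_u$. Join the $l$th nonpropagating block to the left dot $s+l$ and the right dot $n+l$ of $f_u$. Then $f_u(u\otimes1_e)$ is the identity. If $\langle f_u,u'\rangle\ne0$, the left dots of the product lie in different blocks, so the partition of $[n]$ given by $u'$ refines the one given by $u$. If also $\hgt(u')\le\hgt(u)$, the two agree. The right dots of the product lie in different blocks too, so every block that propagates in $u'$ propagates in $u$. Thus $u'=u$.
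\end{proof}

Let $V_n^i\subset V_n$ be the sum over $j\ge i$ of the images of $\D(n-\kappa j,n)\otimes\tV_j(n-\kappa j)$. This is a finite filtration by $A_n$-submodules with $V_n^0=V_n$. For $s=n-\kappa i\ge0$, the action gives a natural surjection of $A_n$-modules
\[\Psi\colon U(s,n)\otimes_{\Sigma_s}G_iV(s)\longrightarrow V_n^i/V_n^{i+1}.\]

\begin{prop}\label{prop:layers}
The map $\Psi$ is bijective in each of the following cases.
\begin{enumerate}
\item $A$ is $\TL$ or $P$, and $\phi\colon G_iV(t)\to G_iV(t+1)$ is injective for all $t\ge s$.
\item $A=\Br$, and $\delta$ is not in the image of $\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f\in\D(n+e,s+e)$, the morphism $f\phi^e$ induces a map $V_n\to G_iV(s+e)$. For $h\in\D(t,n)$ we have $f\phi^eh=f(h\otimes1_e)\phi^e$. So this map kills $V_n^{i+1}$ and sends $\Psi(u\otimes v)$ to $\langle f,u\rangle\phi^ev$. An element $\sum_uu\otimes v_u$ of $\ker\Psi$, with $u$ running over the half diagrams, therefore satisfies
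\begin{equation}\label{eq:test}
\sum_u\langle f,u\rangle\,\phi^ev_u=0\qquad\text{for all $e$ and $f$.}
\end{equation}
In case (a), suppose some $v_u$ is nonzero, and choose such a $u$ with $\hgt(u)$ maximal. Taking $f=f_u$ gives $\phi^ev_u=0$, a contradiction.

In case (b), write $u^*$ for the mirror image of $u$. By \eqref{eq:test}, it suffices that the matrix $(\langle u'^*,u\rangle)$ over $\kk\Sy_s$ be invertible. This is well known, cf.\ \cite{KX}; here is the argument. In the regular representation the matrix has entries in $\Z[\delta]$. The diagonal entries are $\delta^i$ and the others have smaller degree, so the determinant is monic. For $\delta\in\C\setminus\Z$ the algebra $\Br_n$ is semisimple \cite{We}, so its cell forms are nondegenerate \cite{GL} and the determinant is nonzero. It is thus a product of factors $\delta-z$ with $z\in\Z$.
\end{proof}

For $\TL$, the arguments so far are valid over any commutative ring.

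\begin{thm}\label{thm:noeth}
Over a commutative noetherian ring $R$, and for every $\delta\in R$, submodules of finitely generated $\CTL$-modules are finitely generated.
\end{thm}

\begin{proof}
It suffices to consider $K\subset M=M(m)$. Let $K'$ be the submodule generated by $K_0,\dots,K_r$; it is finitely generated. By Lemma~\ref{lem:core}, $\bigoplus_iG_iM$ is a noetherian $R[\phi]$-module. Since $G_i$ preserves colimits, we can choose $r$ so that all maps $G_i(M/K')\to G_i(M/K)$ are bijective. On these finitely generated $R[\phi]$-modules, $\phi$ is injective in large degrees. By Proposition~\ref{prop:layers}(a), $(M/K')_n\to(M/K)_n$ is then bijective for large $n$. So $K$ and $K'$ differ in only finitely many degrees.
\end{proof}

\section{Representation stability}

We first fix the labelling of the representations and collect what we need about $\FI$-modules. Then we prove Theorems~\ref{A}--\ref{D}.

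\subsection{Representation theory of $\TL_n$, $\Br_n$, $P_n$}\label{sec:rep}

For a partition $\lambda$ and $s\ge|\lambda|+\lambda_1$, put $\lambda[s]=(s-|\lambda|,\lambda_1,\lambda_2,\dots)$. Write $S^\nu$ for the Specht modules. For $i\ge0$, the \emph{cell module} with label $(\lambda,i)$ is
\[A_n(\lambda,i)=U(s,n)\otimes_{\Sigma_s}S^{\lambda[s]},\qquad s=n-\kappa i.\]
It is defined for $n\ge\kappa i+|\lambda|+\lambda_1$. For $\TL$ we allow only $\lambda=\emptyset$, so that $\TL_n(\emptyset,i)=U(n-2i,n)$.

Call $s=n-\kappa i\ge0$ \emph{admissible} unless $s=0<n$ and $\delta=0$. For admissible $s$ there are $\iota\in\D(s,n)$ and $\pi\in\D(n,s)$ with $\pi\iota=1$. The idempotent $e_s=\iota\pi$ satisfies
\[e_sA_ne_s\cong A_s,\qquad e_sU(t,n)\cong U(t,s),\qquad e_sW_0(n)\cong W_i(s)\]
for every $\E_A$-module $W$. In characteristic zero, let $L_n(\lambda,i)$ be the quotient of $A_n(\lambda,i)$ by the elements that every $f\in\D(n,s)$ maps to zero in $S^{\lambda[s]}$. For admissible $s$, these are the simple $A_n$-modules \cite{GL,Xi}. We write $K_0$ for the Grothendieck group of finite-dimensional modules.

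\begin{lem}\label{lem:detect}
The exact functors $e_s$, for admissible $s$, define an injection $K_0(A_n)\to\bigoplus_sK_0(\kk\Sigma_s)$.
\end{lem}

\begin{proof}
For a simple module $L$, let $s(L)$ be the least admissible $s$ with $e_sL\ne0$. For this $s$, the $A_s$-module $e_sL$ is simple and determines $L$. The ideal spanned by the diagrams of rank less than $s$ kills it: either $s-\kappa$ is admissible and these diagrams factor through it, or the ideal has square zero. So $e_sL$ is a simple $\kk\Sigma_s$-module. A nonzero combination of simple modules is now detected by $e_s$, where $s$ is the least $s(L)$ that occurs.
\end{proof}

The same triangularity shows that the cell modules with admissible $s$ are linearly independent in $K_0(A_n)$ if $A=\TL$ or the characteristic is zero.

\subsection{Definitions and results on $\FI$-modules}

\begin{Def}\label{def:stable}
A finitely generated $\CA$-module $V$ is \emph{representation stable from $N$ on} if the following conditions hold.
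\begin{description}
\item[Injectivity] $\phi\colon V_n\to V_{n+1}$ is injective for $n\ge N$.
\item[Surjectivity] $\phi(V_n)$ generates the $A_{n+1}$-module $V_{n+1}$ for $n\ge N$.
\item[Multiplicity stability] There are integers $c_{\lambda,i}$, which vanish unless $\kappa i+|\lambda|+\lambda_1\le N$, such that $[V_n]=\sum c_{\lambda,i}[A_n(\lambda,i)]$ in $K_0(A_n)$ for $n\ge N$.
\end{description}
\end{Def}

Surjectivity holds for $n\ge g$, since it holds for $M(m)$ when $n\ge m$. We will not mention it again.

Write $\circ$ for the induction product of symmetric group representations. For an $\Sy_a$-module $Y$ and an $\FI$-module $X$, the spaces $Y\circ X(s-a)$ form an $\FI$-module $Y\circ X$. If $X$ is the constant module $\kk$, this is the \emph{induced} module $I(Y)$. A module is \emph{semi-induced} if it has a finite filtration by induced modules. Finitely generated $\FI$-modules are noetherian, and $\dim X(s)$ is eventually a polynomial in $s$ \cite{CEFN}. Its degree is the \emph{stable degree} of $X$. Let $\Hm^0(X)$ be the torsion submodule, and let $\Hm^j$ be the derived functors.

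\begin{thm}\label{thm:FI}
Let $X$ be a finitely generated $\FI$-module of stable degree $\le a$.
\begin{enumerate}
\item There is a finite complex $0\to I^0\to I^1\to\cdots$, exact in large degrees, in which $I^0=X$ and the other terms are semi-induced and finitely generated in degrees $\le a$. Any finite complex $0\to X\to I^1\to\cdots$ that is exact in large degrees and has $I^j$ semi-induced for $j\ge1$ has cohomology $\Hm^*(X)$.
\item $\Hm^j(X)(s)=0$ for $j\ge2$ and $s\ge2a$. If $X$ is generated in degrees $\le b$, then $\Hm^1(X)(s)=0$ for $s\ge a+b$.
\item In characteristic zero, $X(s)\cong\bigoplus_{|\lambda|\le a}(S^{\lambda[s]})^{\oplus c_\lambda}$ for large $s$. For $j\ge2$, $\Hm^j(X)(s)=0$ as soon as $s\ge|\lambda|+\lambda_1$ for all $\lambda$ with $c_\lambda\ne0$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are \cite[Proposition 2.9, Theorem 2.10 and its proof]{CMNR}, which build on \cite{Na,CE}. For (c), see \cite[Section 2.2 and Proposition 7.4.3]{SS}: up to torsion, $X$ is filtered by modules $s\mapsto S^{\lambda[s]}$, whose higher local cohomology is obtained by removing border strips from $(\lambda_1,\lambda)$. We call the $\lambda$ with $c_\lambda\ne0$ the \emph{stable constituents} of $X$.

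Let $\Lambda$ be the ring of symmetric functions. In every characteristic, $s_\nu\mapsto[S^\nu]$ is a ring surjection $\Lambda\to\bigoplus_sK_0(\kk\Sy_s)$. A sequence of classes $\xi(s)\in K_0(\kk\Sy_s)$ is \emph{given by $f\in\Lambda$ from $N$ on} if, for $s\ge N$, $\xi(s)$ is the image of the degree $s$ part of $f\sum_mh_m$. The elements
\[\hat s_\lambda=\sum_j(-1)^js_{\lambda/(1^j)},\qquad|\lambda|\le a,\]
form a basis of the part of $\Lambda$ of degree $\le a$. Expanding the Jacobi--Trudi determinant along its first row shows that
\begin{equation}\label{eq:JT}
[S^{\lambda[s]}]\text{ is given by $\hat s_\lambda$ from $|\lambda|+\lambda_1$ on.}
\end{equation}

\begin{cor}\label{cor:FI}
Let $X$ be a finitely generated $\FI$-module of stable degree $\le a$.
\begin{enumerate}
\item $\Hm^j(Y\circ X)\cong Y\circ\Hm^j(X)$.
\item If $\Hm^*(X)(s)=0$ for $s\ge N$, then $\phi$ is injective in degrees $\ge N$, and $[X(s)]$ is given from $N$ on by some $f$ of degree $\le a$.
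\item If $X$ has generators in degrees $\le a$ and relations in degrees $\le b$, with $b\ge a$, then {\rm(b)} applies with $N=a+b$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply $Y\circ-$ to the complex $I^\bullet$. For (b), take its Euler characteristic. For (c), write $X=F/K$ with $F$ free. Then $\Hm^j(X)=\Hm^{j+1}(K)$, and Theorem~\ref{thm:FI}(b) applies to $K$.
\end{proof}

\subsection{From the filtration to representation stability}

Theorems~\ref{A}, \ref{B}(a), and~\ref{C} are contained in the next statement.

\begin{thm}\label{thm:main}
Let $V$ be a $\CA$-module presented in degrees $(g,r)$. If $A=\Br$, assume that $\delta$ is not in the image of $\Z$. Put $N=g+r$ for $\TL$ and $\Br$, and $N=2g+r$ for $P$. Then $V$ is representation stable from $N$ on, and for $n\ge N$,
\[V_n^i/V_n^{i+1}\cong U(n-\kappa i,n)\otimes_{\Sigma_{n-\kappa i}}G_iV(n-\kappa i).\]
\end{thm}

\begin{proof}
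Only levels with $b_i(g)\ge0$ contribute. For these, $n\ge N$ implies
\[s:=n-\kappa i\ge b_i(g)+b_i(r)\ge2b_i(g).\]
We apply Lemma~\ref{lem:core}. For $\TL$, the map $\phi$ is bijective on $G_iV$ in degrees $\ge b_i(r)$. For $\Br$ and $P$, Corollary~\ref{cor:FI} and \eqref{eq:JT} show that, in degrees $s\ge N-\kappa i$, the map $\phi$ is injective on $G_iV$ and
\[[G_iV(s)]=\sum_{|\lambda|\le b_i(g)}c_{\lambda,i}[S^{\lambda[s]}]\]
with constant coefficients. Proposition~\ref{prop:layers} now identifies the layers. Multiplicity stability follows because $U(s,n)\otimes_{\Sigma_s}-$ is exact.

Finally, $\phi$ preserves the filtrations and acts on the layers by $u\otimes v\mapsto(u\otimes1_1)\otimes\phi v$. For distinct half diagrams $u$, the diagrams $u\otimes1_1$ lie in distinct orbits. So $\phi$ is injective on each layer, and hence on $V_n$.
\end{proof}

\subsection{Brauer algebras with arbitrary parameter}\label{sec:Br}

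In this subsection $A=\Br$. Let $V$ be presented in degrees $(g,r)$, and let $F'\to F\to\tV\to0$ be the resulting presentation over $\E_{\Br}$. Let $K\subset F$ be the image of $F'$. Put $\rho=r$ in characteristic zero and $\rho=\max(2g,r)$ otherwise.

Let $Q_p$ be the permutation module on the perfect matchings of $[2p]$. Let $Q_p^-$ be its signed version, in which the $p$ pairs are ordered and exchanging two of them changes the sign. For an $\E_{\Br}$-module $W$, inserting a left arc gives maps $W_{i+1}(s)\to W_i(s+2)$. These commute with each other and with the $\FI$-structure. So we have a Koszul complex of $\FI$-modules
\[C_p(W)_i=Q_p^-\circ W_{i+p},\]
whose differential is the alternating sum of the $p$ ways to insert one of the pairs as an arc. Denote its homology by $H_p(W)_i$. Note that $H_0(\tV)_i=G_iV$.

Every marked Brauer diagram arises uniquely from a core by inserting left arcs and marked left singletons. Thus
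\begin{equation}\label{eq:free}
\tM(m)_i\cong\bigoplus Q_{j-i}\circ I(\kk\Sy_a),
\end{equation}
summed over the orbits of cores $(m,0)\to(a,j)$ with $j\ge i$. Here $a+j\le m$. In particular, $F_i$ is a sum of induced modules, has stable degree $\le2(g-i)$, and vanishes for $i>g$.

\begin{lem}\label{lem:euler}
Let $W$ be an $\E_{\Br}$-module with finite-dimensional values, and put $\chi_i(s)=\sum_p(-1)^p[C_p(W)_i(s)]$. Then
\[[W_0(n)]=\sum_{i\ge0}U(n-2i,n)\otimes_{\Sy_{n-2i}}\chi_i(n-2i)\quad\text{in }K_0(\Br_n).\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:detect}, we may apply $e_t$ with $t=n-2j$. The left side becomes $[W_j(t)]$, and the right side becomes
\[\sum_{p,q\ge0}(-1)^p[Q_q\circ Q_p^-\circ W_{j+p+q}(t-2p-2q)].\]
For fixed $p+q>0$, the modules $Q_q\circ Q_p^-$ form an exact complex: it is a sum, over perfect matchings, of augmented chain complexes of simplices. So only $p=q=0$ remains.
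\end{proof}

In characteristic zero we use the following functor. Let $E$ have basis $x_0,\dots,x_d$ with $d>2g$, and let $E'$ be the span of $x_1,\dots,x_d$. For a finitely generated $\FI$-module $X$, the space $X\{E\}=\bigoplus_sX(s)\otimes_{\Sy_s}E^{\otimes s}$ is a finitely generated $\GL(E)$-equivariant $\Sym(E)$-module. Put
\[\Phi(X)=X\{E\}/(x_0-1,x_1,\dots,x_d)X\{E\}.\]
By equivariance, $X\{E\}$ is locally free away from the origin. So $\Phi$ is an exact functor to $\GL(E')$-representations that kills torsion modules. Also $\Phi(Y\circ X)=Y\{E\}\otimes\Phi(X)$. Since $\hat s_\lambda(1,t_1,\dots,t_d)=s_\lambda(t_1,\dots,t_d)$, Theorem~\ref{thm:FI}(a) and \eqref{eq:JT} give
\begin{equation}\label{eq:char}
\ch\Phi(X)=\sum_\lambda c_\lambda s_\lambda,
\end{equation}
with $c_\lambda$ as in Theorem~\ref{thm:FI}(c).

\begin{lem}\label{lem:row}
In characteristic zero, for $i\ge0$, every stable constituent $\lambda$ of $H_p(K)_i$ or of $H_p(\tV)_i$ has $\lambda_1\le r$.
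\end{lem}

\begin{proof}
For $W\in\{F',F,K,\tV\}$, the sum $\Phi(W)=\bigoplus_{i\in\Z}\Phi(W_i)$ is a module over the polynomial ring $\Sym(\Sym^2E)=\kk[y_{jl}]$. The functor $\Phi$ turns $C_\bullet(W)$ into its usual Koszul complex. Grade by the $x_1$-weight plus the level. Then $y_{11}$ has degree $1$, and all other variables have degree $\le0$.

By \eqref{eq:free}, $\Phi(F')$ and $\Phi(F)$ are free on generators of degree $\le r$. On these modules, multiplication by $y_{11}$ is therefore bijective from degree $m$ to degree $m+1$ for all $m\ge r$. The same follows for the cokernel $\Phi(\tV)$, and then for $\Phi(K)$. So their Koszul homology with respect to $y_{11}$ alone lies in degrees $\le r$. The full Koszul complex is filtered by copies of the Koszul complex of $y_{11}$, shifted by nonpositive degrees. Its homology thus also lies in degrees $\le r$. At a level $i\ge0$ all $x_1$-weights are then at most $r$, and \eqref{eq:char} gives the claim.
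\end{proof}

\begin{prop}\label{prop:local}
For $0\le i\le g$ and $s\ge2(g-i)+\rho$, we have $\Hm^*(\tV_i)(s)=0$.
\end{prop}

\begin{proof}
Since $\Hm^*(F_i)=0$, we must show that $\Hm^j(K_i)(s)=0$ for $j\ge1$. We use descending induction on $i$. Write $C_p$, $Z_p$, $B_p$, $H_p$ for the chains, cycles, boundaries, and homology of the finite complex $C_\bullet(K)_i$. They have stable degree $\le2(g-i)$. In degree $s$, the following groups vanish:
\begin{itemize}
\item $\Hm^j(C_p)$ for $j,p\ge1$, by induction and Corollary~\ref{cor:FI}(a);
\item $\Hm^j(H_p)$ for $j\ge2$, by Theorem~\ref{thm:FI}(b) in positive characteristic, and by Lemma~\ref{lem:row} and Theorem~\ref{thm:FI}(c) in characteristic zero;
\item $\Hm^1(H_0)$, by Theorem~\ref{thm:FI}(b), because $H_0$ is a quotient of $H_0(F')_i$, which is generated in degrees $\le r$.
\end{itemize}
Suppose that $p\ge1$ and $\Hm^j(B_p)(s)=0$ for $j\ge1$, as is the case for large $p$. The sequence $0\to B_p\to Z_p\to H_p\to0$ gives $\Hm^j(Z_p)(s)=0$ for $j\ge2$. Then $0\to Z_p\to C_p\to B_{p-1}\to0$ gives $\Hm^j(B_{p-1})(s)=0$ for $j\ge1$. We descend to $B_0$ and conclude with $0\to B_0\to K_i\to H_0\to0$.
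\end{proof}

We can now complete the proof of Theorem~\ref{B}.

\begin{thm}
The $\CBr$-module $V$ is representation stable from $2g+\rho$ on.
\end{thm}

\begin{proof}
Injectivity follows from the case $i=0$ of Proposition~\ref{prop:local}. Apply Lemma~\ref{lem:euler} to $W=\tV$. By the proposition and Corollary~\ref{cor:FI}(a,b), each term of $C_\bullet(\tV)_i$, and hence $\chi_i$, is given from $2(g-i)+\rho$ on by a symmetric function of degree $\le2(g-i)$. Write the one for $\chi_i$ as $\sum_\lambda c_{\lambda,i}\hat s_\lambda$.

If $c_{\lambda,i}\ne0$, then $\lambda_1\le\rho$. In positive characteristic this holds because $\rho\ge2g$. In characteristic zero it follows from Lemma~\ref{lem:row}, because $\chi_i=\sum_p(-1)^p[H_p(\tV)_i]$. Thus $2i+|\lambda|+\lambda_1\le2g+\rho$. By \eqref{eq:JT}, $[V_n]=\sum c_{\lambda,i}[\Br_n(\lambda,i)]$ for $n\ge2g+\rho$.
\end{proof}

\subsection{From cell modules to simple modules}

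\begin{proof}[Proof of Theorem~\ref{D}]
Fix a label $(\lambda,i)$ and $0\le j\le i$, and put $s=n-\kappa i$ and $t=n-\kappa j$. We claim that, for large $n$, each of the $\Sy_t$-modules $e_tA_n(\lambda,i)$ and $e_tL_n(\lambda,i)$ is a sum of modules $S^{\mu[t]}$ with $|\mu|+2j\le|\lambda|+2i$ and with multiplicities independent of $n$.

Both modules equal $S^{\lambda[s]}$ for $j=i$, and both vanish for $j>i$. So the claim provides two constant unitriangular matrices on each finite set $\{(\lambda,i):|\lambda|+2i\le b\}$. By Lemma~\ref{lem:detect}, $[A_n(\lambda,i)]$ is then a fixed combination of the $[L_n(\mu,j)]$ for large $n$. Theorems~\ref{B} and~\ref{C} finish the proof.

To prove the claim, let $X$ be an $\Sy_s$-module, and consider the $\Sy_t$-endomorphism
\[\Gamma(u\otimes v)=\sum_{u'}u'\otimes\langle u'^*,u\rangle v\qquad\text{of }U(s,t)\otimes_{\Sy_s}X.\]
For $X=S^{\lambda[s]}$, its source is $e_tA_n(\lambda,i)$ and its image is isomorphic to $e_tL_n(\lambda,i)$. Source and image are additive in $X$. By \eqref{eq:JT}, it suffices to treat $X=I(\kk\Sy_a)(s)$ for $a\le|\lambda|$, keeping track of the commuting $\Sy_a$-action.

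The source is now the permutation module on the set $\Omega_t$ of half diagrams in which $a$ propagating blocks are labelled $1,\dots,a$. Call a left dot \emph{idle} if it is the only left dot of an unlabelled propagating block. At most $a+2(i-j)$ dots are not idle, which gives the bound on $|\mu|$. A matrix entry of $\Gamma$ is unchanged if we add a dot that is idle in both basis elements.

Fix $c$. For large $t$, the $\Sy_{t-c}$-orbits on $\Omega_t$ form an $\Sy_c\times\Sy_a$-set that does not depend on $t$. In the basis of orbit sums, the restriction of $\Gamma$ to the $\Sy_{t-c}$-invariants has entries that are polynomials in $t$. Indeed, they are fixed linear combinations of binomial coefficients that count the possible positions of the non-idle dots. So the rank of $\Gamma$ on each $\Sy_c\times\Sy_a$-isotypic component is eventually constant. Hence the $\Sy_{t-c}$-invariants of the source and of the image are eventually constant as $\Sy_c\times\Sy_a$-modules.

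By Pieri's rule, the $\Sy_{t-c}$-invariants of $S^{\mu[t]}$ are independent of large $t$, vanish for $c<|\mu|$, and equal $S^\mu$ for $c=|\mu|$. The claim follows by induction on $|\mu|$.
\end{proof}

\begin{rem}\label{rem:fail}
The permutation modules $\kk^n$, with noninvertible diagrams acting by zero, form a finitely generated module over $\CBr$ and over $\CP$. In characteristic $p$ and for $n\ge3$, the trivial module has multiplicity $2$ in $\kk^n$ if $p\mid n$, and multiplicity $1$ otherwise.

For $\TL$, the module $M(1)_n$ has as layers the trivial module and $U(n-2,n)$. For $n\ge3$, the latter has a trivial composition factor exactly when its Gram determinant $d_n$ vanishes. Here $d_0=0$, $d_1=1$, and $d_{n+1}=\delta d_n-d_{n-1}$. If $\delta=q+q^{-1}$ for a root of unity $q\ne\pm1$, then $d_n$ is zero for infinitely many $n$ and nonzero for infinitely many $n$.
\end{rem}

\section{Optimality of the stable ranges}\label{sec:sharp}

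The four propositions of this section give Theorem~\ref{E}. Let $r\ge g\ge1$. A range $N$ is \emph{attained} if some module presented in degrees $(g,r)$ is not representation stable from $N-1$ on.

For $\TL$ and $P$ we will use the top level $i=2g/\kappa$ of $\tM(g)$. Each $\tM(g)_i(s)$ is spanned by the diagram in which all dots are marked singletons, and $\phi$ is bijective on this level. For a quotient $V$ of $M(g)$ we have $\tV_i=G_iV$. Since $\phi\iota=(\iota\otimes1_1)\phi$, we obtain for admissible $s$:
\begin{equation}\label{eq:torsion}
\text{if $\tV_i(s)\ne0$ and $\tV_i(s+1)=0$, then $\phi$ is not injective on $V_{s+2g}$.}
\end{equation}

\begin{prop}
For $\TL$, the range $g+r$ is attained for every field and every $\delta\ne0$.
\end{prop}

\begin{proof}
For $r=g$, take $M(g)$, in which the label $(\emptyset,g)$ occurs. Let $r>g$. In the notation of Lemma~\ref{lem:tri}, the elements $f_T\phi^g$ with $T\subset[r]$ and $|T|=g$ form a basis of $G_gM(r)(r-g)$. Those with $T\ne T_0=\{r-g+1,\dots,r\}$ span the image of $\phi$.

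Bending the $g$ right dots around to become the first $g$ left dots identifies $M(g)_r$ with $U(r-g,r+g)$. Then $f_T\phi^g$ becomes the functional $\langle f_{T+g},-\rangle$, where $T+g=\{t+g:t\in T\}$. The $j$th smallest element of $T+g$ is at least $2j$, so $T+g=T(u)$ for some half diagram $u$. By Lemma~\ref{lem:tri}, these functionals are linearly independent. Choose $v\in M(g)_r$ on which only the functional for $T_0$ is nonzero, and let $V=M(g)/\langle v\rangle$. Then $\tV_g(r-g-1)\ne0$ and $\tV_g(r-g)=0$. Now use \eqref{eq:torsion}.
\end{proof}

For the Brauer algebras we use an example of Church--Ellenberg \cite{CE}. For $r>a\ge1$, let $X_{a,r}$ be the quotient of the $\FI$-module $I(S^{(a)})$ over $\C$ by its $\Sy_r$-invariant vector in degree $r$. Then $X_{a,r}(s)$ is the cokernel of the inclusion matrix between the $r$-subsets and the $a$-subsets of $[s]$. This matrix has full rank \cite{Go}, so the last nonzero degree of $X_{a,r}$ is $a+r-1$.

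\begin{prop}
For $\Br$ over $\C$, the range $g+r$ is attained for every $\delta\notin\Z$.
\end{prop}

\begin{proof}
For $r=g$, again take $M(g)$ and the label $(\emptyset,g)$. For $r>g$, regard the presentation of $X_{g,r}$ as a presentation of a $\CBr$-module $V$. Since $G_0M(m)=I(\C\Sy_m)$, we have $G_0V=X_{g,r}$. By Proposition~\ref{prop:layers}(b), labels $(\lambda,0)$ occur in $V_{g+r-1}$ but in no later $V_n$.
\end{proof}

\begin{prop}
Let $r>g$ and $k=\min(g,r-g)$. For $\Br$ over $\C$ with $\delta=4-2k$, the range $2g+r$ is attained.
\end{prop}

\begin{proof}
Let $W$ be the quotient of $\tM(g)$ by the diagrams with a right arc and by the permutations of the right dots. Then $W_0=M(g)\otimes_{\Br_g}\C$ is presented in degrees $(g,g)$. Write $x^ay^bz^cw^{g-c}$ for the average of the diagrams with $a$ marked left dots, $b$ left arcs, $c$ propagating strands, and $g-c$ marked right dots. Up to nonzero factors depending only on the number of left dots, capping off two left dots and closing off one left dot with a mark act on these polynomials by
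\[\Delta=(2\delta+4x\partial_x+4y\partial_y+4z\partial_z)\partial_y+2w\partial_x\partial_z\qquad\text{and}\qquad L=2x\partial_y+w\partial_z.\]
This follows by counting the blocks in which the chosen dots can lie. For $q=yw-2xz$ one computes $Lq=0$ and
\[\Delta(q^kz^cx^a)=2k(\delta+2k-4)\,wq^{k-1}z^cx^a+2ac\,wq^kz^{c-1}x^{a-1}.\]
So $v=q^kz^{g-k}x^{r-g-k}\in W_0(r)$ satisfies $\Delta v=0$. Every core is a composite of the two operations and a permutation. Hence the submodule $K\subset W$ generated by $v$ is obtained from the elements $L^jv$, $0\le j\le g-k$, by inserting left arcs and marked left singletons. Put $V=(W/K)_0$.

Suppose $r>2g$, so that $k=g$. Then $K_0$ is the $\FI$-submodule generated by $v$. The $\FI$-submodule generated by $q^g$ is $I(S^{(2g)})$, as one sees from the terms containing $w^g$, and $v$ is its invariant vector in degree $r$. So $V$ contains $X_{2g,r}$, and $\phi$ is not injective on $V_{2g+r-1}$.

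Suppose $r=g+k\le2g$. By Lemma~\ref{lem:euler} and \eqref{eq:char}, the stable coefficients of $V$ satisfy
\begin{equation}\label{eq:top}
\sum_\lambda c_{\lambda,0}s_\lambda=\sum_p(-1)^p\ch\Big({\textstyle\bigwedge^p}\Sym^2E\Big)\ch\Phi(W_p/K_p).
\end{equation}
The $\GL(E')$-representation $\Phi(W_p)$ has degree $\le2(g-p)$. The parts of degree exactly $2(g-p)$ together form $Bw^g$, where $B=\Sym(\Sym^2E')$. The element $L^jv$ has level $j$ and $g+k-j$ left dots, so it contributes to these parts only for $j=g-k$. It then contributes $Jw^g$, where $J\subset B$ is the ideal generated by the summand $\Sym^{2k}E'$ with highest weight vector $y_{11}^k$. Therefore \eqref{eq:top} agrees in degree $2g$ with $-\ch J/\ch B$.

Apply the supersymmetric specialization $\Lambda\to\Z[\alpha,\beta]$. This ring homomorphism sends $s_{(a+1,1^b)}$ to $(\alpha+\beta)\alpha^a\beta^b$ and kills $s_\lambda$ if $\lambda_2\ge2$. We have $\ch B=\sum_\mu s_{2\mu}$. The only hooks in this sum are the rows $(2j)$, and these occur in $J$ exactly for $j\ge k$. So
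\[\ch B\mapsto\frac{1+\alpha\beta}{1-\alpha^2},\qquad\ch J\mapsto\frac{(\alpha+\beta)\alpha^{2k-1}}{1-\alpha^2},\qquad\frac{\ch J}{\ch B}\mapsto\frac{(\alpha+\beta)\alpha^{2k-1}}{1+\alpha\beta}.\]
It follows that $c_{\lambda,0}=\pm1$ for $\lambda=(g+k,1^{g-k})$, and $|\lambda|+\lambda_1=2g+r$.
\end{proof}

\begin{prop}
For $P$, the range $2g+r$ is attained in the following cases:
\begin{enumerate}
\item $r=g$, over $\C$, for every $\delta$;
\item $r\ge4g$ and $\delta=r-2$, over every field;
\item $r>2g$ and $\delta=r-2$, over every field whose characteristic is a prime dividing $r-2g+1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), take $M(g)$. The identity diagram with all blocks marked is a core of level $g$ with $g$ left dots. So the label $((g),g)$ occurs, and it requires $n\ge3g$.

In the other cases there is a nonzero function $\alpha$ on the $2g$-subsets of $[r]$ such that
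\[\partial\alpha(T'):=\sum_{l\notin T'}\alpha(T'\cup l)=0\qquad\text{whenever }|T'|=2g-1.\]
Take a polytabloid of shape $(r-2g,2g)$ in case (b), and $\alpha=1$ in case (c). Let $m_T$ be the diagram with $g$ right dots that consists of singletons, all marked except the left dots in $T$. Let $b_{jl}$ be the idempotent diagram joining strands $j$ and $l$, and let $\varepsilon=\prod_{j<l}(1-b_{jl})$. Put
\[v=\varepsilon\sum_T\alpha(T)m_T\in M(g)_r,\qquad V=M(g)/\langle v\rangle.\]

Let $\mu_j$ be the identity with strand $j$ marked; it commutes with $\varepsilon$. Let $D_j\colon r\to r-1$ be the identity with its left dot $j$ removed. Writing $\varepsilon'$ for the analogue of $\varepsilon$ on the other strands, we have $D_j\varepsilon=\varepsilon'D_j(1-\sum_{l\ne j}b_{jl})$. This gives
\begin{align*}
D_jv&=\varepsilon'\sum_{j\notin T',\ |T'|=2g-1}\big((\delta-r+2)\alpha(T'\cup j)-\partial\alpha(T')\big)m_{T'}=0,\\
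D_j\mu_jv&=-\varepsilon'\sum_{j\notin T'',\ |T''|=2g-2}\partial\alpha(T''\cup j)\,m_{T''}=0.
\end{align*}
Also $b_{jl}v=0$. A marked diagram $r\to r-1$ has two right dots in one block or has a right singleton. It therefore factors through some $b_{jl}$, $D_j$, or $D_j\mu_j$, and kills $v$. So $\tV_{2g}(r-1)\ne0$. On the other hand, $(\prod_{j\in T}\mu_j)v=\alpha(T)m_\emptyset$, so $\tV_{2g}(r)=0$. By \eqref{eq:torsion}, $\phi$ is not injective on $V_{2g+r-1}$.
\end{proof}

\end{document}
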